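\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\WGH}{W_{\mathrm{GH}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
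\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Joint limits of Wasserstein distances and their gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heterogeneous medium carries a Wasserstein distance and a gradient flow of the relative entropy. Along a sequence of media both may converge, to limits that no longer correspond to each other. We determine all pairs of a distance and a Markovian flow that arise in this way. A compact length space with a measure and a Dirichlet form is such a joint limit of closed Riemannian $k$-manifolds, or of networks if $k=1$, if and only if Lipschitz functions satisfy the chain rule and the carr\'e du champ matrix of any family of $1$-Lipschitz functions is dominated by an average of correlation matrices of rank at most $k$. No periodicity, ellipticity or curvature bound is assumed. On a torus of dimension at least three, the comparison of Wasserstein distances expected by Gao and Yip turns out to be the only constraint. Media of lower dimension obey further constraints, whose sharp constants are Grothendieck constants. In particular, every joint limit becomes a joint limit of networks once time is slowed by the factor $2/\pi$, and this factor is optimal.
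\end{abstract}

\maketitle

\section{Introduction}

Optimal transport attaches a dynamics to a geometry. On a compact metric space $(M,d_M)$, the Wasserstein distance between two probability measures is
\[
W^2(\mu_0,\mu_1)=\min\Big\{\int d_M^2(x,x')\ud\gamma(x,x');\quad \gamma\text{ has marginals }\mu_0,\mu_1\Big\}.
\]
If $M$ is a Riemannian manifold with a reference measure, the gradient flow of the relative entropy for $W$ is a Fokker--Planck equation \cite{JKO,Otto}. On the torus $\bT^n$ with metric $B(x)$ and reference measure $e^{-U}\ud x$, it reads
\begin{equation}\label{FP}
\partial_t\rho=\nabla\cdot\big(\rho B^{-1}\nabla(\log\rho+U)\big).
\end{equation}
We call a manifold with a reference measure a \emph{medium}, and we regard networks as media of dimension one.

For a single medium, the distance and the measure determine the flow. This property is lost in limits. \textsc{Gao and Yip} \cite{GY} considered \eqref{FP} with coefficients $B(x/\eps)$ and $U(x,x/\eps)$, periodic in $x/\eps$. They proved that the solutions converge to the gradient flow for an effective Wasserstein distance $\overline W$, and observed that the distances themselves converge in the Gromov--Hausdorff sense to a different limit $\WGH$. They compared the two in dimension one and in an example, and expressed the belief that $\WGH<\overline W$ for general heterogeneous media. They also named networks as a natural next setting. The question behind these observations is the following: \emph{which pairs of a distance and a flow are the two limits of one sequence of media, and how does the answer depend on the dimension of the media?}

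We answer this question for an arbitrary compact length space $(X,d)$, with a measure $m$ and a flow generated by an arbitrary Dirichlet form $\cE$. Let $\Gamma$ be the carr\'e du champ of $\cE$. In the example above, $\Gamma(f,g)=\la\overline B^{-1}\nabla f,\nabla g\ra$ with $\overline B$ the effective matrix. The inequality $\WGH\le\overline W$ then says that $\Gamma(f)\le1$ whenever $f$ is $1$-Lipschitz for $d$. Further constraints appear when several functions are tested at once. For example, three slopes $e_i\in[-1,1]$ satisfy $\sum_{i<i'}(e_i-e_{i'})^2\le8$, and we shall see that the inequality
\[
\Gamma(f_1-f_2)+\Gamma(f_2-f_3)+\Gamma(f_3-f_1)\le8
\]
for $1$-Lipschitz functions is inherited by every limit of networks. In the Euclidean plane, the left side can equal $9$.

Our main result, Theorem \ref{main}, says that such inequalities are the only obstruction. Apart from a chain rule for Lipschitz functions, $(X,d,m,\cE)$ is a limit of $k$-dimensional media exactly when, for all $1$-Lipschitz $f_1,\dots,f_r$ and almost every $x$,
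\begin{equation}\label{intro-cond}
\big(\Gamma(f_i,f_{i'})(x)\big)_{i,i'}\preceq\big(\bE[e_i\cdot e_{i'}]\big)_{i,i'}
\quad\text{for some random vectors $e_i\in\bR^k$, $|e_i|\le1$.}
\end{equation}
Here $\preceq$ is the order of quadratic forms. We draw three consequences.
\begin{enumerate}
\item The inequality $\WGH\le\overline W$ holds for every sequence of media whose flows converge to an equation of the form \eqref{FP}. On $\bT^n$, $n\ge3$, every length distance that satisfies it is realized by smooth coefficients in \eqref{FP} (Corollary \ref{torus}).
\item For media of lower dimension than the limit, a gap is unavoidable and we find its exact size (Theorem \ref{groth}). Networks can converge to a closed Riemannian $n$-manifold while their flows converge to $\partial_t\rho=c\Delta\rho$ if and only if $c\le c_n$. Here $c_2=8/\pi^2$, $c_3=3/4$, and $c_n\to2/\pi$. For comparison, cubic lattices give the coefficient $1/n$ \cite{ENT}.
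\item An infinitesimally Hilbertian space, together with its own heat flow, is a limit of closed Riemannian $k$-manifolds if and only if its tangent spaces have dimension at most $k$ (Theorem \ref{hilbert}).
\end{enumerate}

The necessity of \eqref{intro-cond} follows from a short martingale estimate. The main work is the converse. We map $X$ into a Euclidean space by finitely many Lipschitz functions and resolvents, and represent the energy there by a matrix-valued measure. Condition \eqref{intro-cond} allows us to enlarge this measure to a superposition of $k$-dimensional cubes on which the Lipschitz coordinates remain $1$-Lipschitz. We then glue many translates of these cubes along their faces. The Lipschitz coordinates exclude shortcuts. The enlargement only moves mass inside small boxes, and it disappears from the flow when we average over the translations.

We now discuss related work. Under lower Ricci bounds, convergence of the spaces implies convergence of the flows \cite{GMS}; see the survey \cite{Gig}. Without such bounds, \textsc{Sturm} \cite{Stu} showed that a diffusion is not determined by its intrinsic distance, and \textsc{Kasue} \cite{Kas} studied Gromov--Hausdorff and spectral limits together under heat kernel bounds. The one-function inequality $\Gamma(f)\le1$ belongs to this circle of ideas; compare also \cite[Theorem 4.4]{Gig}. For periodic metrics with their volume measure, \textsc{Vernicos} \cite{Ver} proved that the two effective metrics agree only in the flat case. The discrepancy also appears in finite volume schemes \cite{GKM,FMP} and in time discretization \cite{DGW}, and \cite{GY2} extends the homogenization result to McKean--Vlasov equations.

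Each of the two approximation problems has been studied separately. For distances, see \textsc{Cassorla} \cite{Cas}, \textsc{Ferry--Okun} \cite{FO} and \textsc{Braides--Buttazzo--Fragal\`a} \cite{BBF}. For energies, see \textsc{Camar-Eddine--Seppecher} \cite{CES} and \textsc{Hinz--Teplyaev} \cite{HT}. From these works we borrow the idea of thin connections, used to shorten distances or to couple potentials. We are not aware of an earlier characterization of the joint limits, or of the obstruction \eqref{intro-cond} in this context. The matrix inequalities behind our constants are known: they are due to Grothendieck, Rietz \cite{Rie} and Nesterov \cite{Nes} for $k=1$, and appear in \cite{BBT,BOV} for general $k$.

The paper is organized as follows. Section \ref{sec2} introduces the setting and states the main theorem. Section \ref{sec3} contains the a-priori estimate that gives necessity. Section \ref{sec4} constructs the approximating spaces, and Appendix \ref{app} turns them into smooth media. In Section \ref{sec5} we compare the limiting Wasserstein distances and prove the consequences listed above.

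\section{Media, their gradient flows and joint limits}\label{sec2}

\subsection{Media}
A \emph{medium of dimension $k\ge2$} is a closed connected smooth Riemannian $k$-manifold $M$ with a probability measure $m_M$ of smooth positive density. A \emph{medium of dimension one}, or \emph{network}, is a finite connected metric graph with a probability measure whose density with respect to length is bounded above and away from zero. In both cases $d_M$ is the length distance and
\[
\cE_M(u)=\int_M|\nabla u|^2\ud m_M,\qquad u\in H^1(M).
\]
On a network, functions in $H^1$ are continuous at the vertices. Let $P^M_t$ be the semigroup of $\cE_M$. Then $(P^M_t\zeta)\,m_M$ is the solution of the Fokker--Planck equation with initial datum $\zeta m_M$.

\subsection{Limit spaces}
Throughout, $(X,d)$ is a compact length space, $m$ is a Borel probability measure with full support, and $\cE$ is a symmetric Dirichlet form on $L^2(m)$ whose semigroup satisfies $P_t1=1$. We do not assume that $\cE$ is regular or local. Let $p_t$ be the symmetric probability measure on $X\times X$ defined by $\int\psi(x)\zeta(x')\ud p_t=\int\psi P_t\zeta\ud m$. Write $\sD u(x,x')=u(x')-u(x)$. By the spectral theorem,
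\begin{equation}\label{Elim}
\cE(u)=\sup_{t>0}\frac1{2t}\int|\sD u|^2\ud p_t=\lim_{t\to0}\frac1{2t}\int|\sD u|^2\ud p_t,
\end{equation}
and $u\in D(\cE)$ if and only if this is finite. Hence $\bA:=D(\cE)\cap L^\infty(m)$ is an algebra and a lattice, and is stable under $C^1$ functions of several variables. For $f,\zeta\in\bA$, expanding the products in \eqref{Elim} gives
\begin{align}
\cE(\zeta f,f)-\tfrac12\cE(f^2,\zeta)&=\lim_{t\to0}\frac1{2t}\int\zeta(x)|\sD f|^2\ud p_t,\label{cdc}\\
4\cE(f^3,f)-3\cE(f^2)&=\lim_{t\to0}\frac1{2t}\int|\sD f|^4\ud p_t.\label{chain}
\end{align}

\begin{defn}
The form $\cE$ is \emph{$d$-local} if every Lipschitz function $f$ belongs to $D(\cE)$, the quantity \eqref{chain} vanishes, and there is $\Gamma(f)\in L^\infty(m)$ such that \eqref{cdc} equals $\int\zeta\,\Gamma(f)\ud m$ for all $\zeta\in\bA$. We define $\Gamma(f,g)$ by polarization. For $f=(f_1,\dots,f_r)$ we write $\Gamma(f)$ for the matrix $(\Gamma(f_i,f_{i'}))$.
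\end{defn}

These properties follow from the Leibniz and chain rules for any strongly local form with a carr\'e du champ that is defined and bounded on Lipschitz functions. A $d$-local form may still have jump terms that Lipschitz functions do not see, such as transmission terms across a membrane.

\begin{defn}
Media $(M_j,d_j,m_j)$ with semigroups $P^j_t$ \emph{converge jointly} to $(X,d,m,\cE)$ if there are Borel maps $\phi_j:M_j\to X$ such that
\begin{gather}
\sup_{x,x'\in M_j}\big|d(\phi_j(x),\phi_j(x'))-d_j(x,x')\big|\longrightarrow0,\label{J1}\\
\int(\psi\circ\phi_j)\,P^j_t(\zeta\circ\phi_j)\ud m_j\longrightarrow\int\psi P_t\zeta\ud m
\quad\text{for all }t\ge0,\ \psi,\zeta\in C(X).\label{J2}
\end{gather}
\end{defn}

Conditions \eqref{J1} and \eqref{J2} at $t=0$ express measured Gromov--Hausdorff convergence. They imply that the Wasserstein spaces over $M_j$ converge to the Wasserstein space over $(X,d)$ \cite[Theorem 28.6]{Vil}, whose distance we denote by $\WGH$. For $t>0$, \eqref{J2} is the convergence of the gradient flows. It is equivalent to Mosco convergence of the energies in the sense of \cite{KS}, although we shall not use this.

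\subsection{Main result}
For $r,k\in\bN$, let $\cK_{r,k}$ be the set of positive semidefinite $r\times r$ matrices $A$ such that
\[
A\preceq\big(\bE[e_i\cdot e_{i'}]\big)_{i,i'\le r}
\]
for some random vectors $e_1,\dots,e_r$ in the closed unit ball of $\bR^k$. This set is compact and convex and contains $0$. By Carath\'eodory's theorem, the $e_i$ can be taken on a finite probability space. For $k\ge r$, it consists of all $A\succeq0$ with diagonal entries at most one, and we denote this set by $\cK_{r,\infty}$. For $k=1$ one may take $e_i=\pm1$, so that the right side runs over the cut polytope.

\begin{thm}\label{main}
Let $k\in\bN\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $(X,d,m,\cE)$ is a joint limit of media of dimension at most $k$.
\item It is a joint limit of closed Riemannian $k$-manifolds with their normalized volume measures. For $k=1$ this means networks with normalized length, and for $k=\infty$ closed manifolds of varying dimension.
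\item $\cE$ is $d$-local, and for every $r$ and every $f=(f_1,\dots,f_r)$ with $1$-Lipschitz components,
\begin{equation}\label{cond}
\Gamma(f)(x)\in\cK_{r,k}\quad\text{for $m$-a.e. }x.
\end{equation}
\end{enumerate}
If $3\le k<\infty$, $X=\bT^k$ and $d$ induces the usual topology, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item There are smooth coefficients $B_j,U_j$ on $\bT^k$ such that the media $(\bT^k,B_j,e^{-U_j}\ud x)$ converge jointly to $(X,d,m,\cE)$, with $\phi_j$ the identity.
\end{enumerate}
\end{thm}

When (i)--(iii) hold, we call $(X,d,m,\cE)$ a \emph{$k$-limit}. Each of (ii) and (iv) trivially implies (i).

\begin{rem}
\hspace{1in}
\begin{enumerate}
\item For $k=\infty$, condition \eqref{cond} only says that $\Gamma(f)\le1$ for each $1$-Lipschitz function. The same is true for finite $k$ if all the matrices $\Gamma(f)(x)$ have rank at most $k$, since they are then Gram matrices of vectors in $\bR^k$.
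\item The theorem concerns limit flows that are semigroups on $L^2(m)$. Limits with memory, such as double porosity models, are not considered. We make no claim about convergence of eigenvalues, and the $B_j$ in (iv) need not be uniformly elliptic.
\end{enumerate}
\end{rem}

\section{An a-priori estimate and the necessary condition}\label{sec3}

In this section we prove (i)$\Rightarrow$(iii). For a positive semidefinite $r\times r$ matrix $S$, put
\[
\omega_k(S)=\max\Big\{\sum_{i,i'}S_{ii'}\,e_i\cdot e_{i'};\quad e_i\in\bR^k,\ |e_i|\le1\Big\},\qquad \omega_\infty(S)=\omega_r(S).
\]
The matrices dominated by some $(\bE[e_i\cdot e_{i'}])$ form a closed convex set. Its support function is $\omega_k(S)$ for $S\succeq0$ and $+\infty$ otherwise. Therefore, for $A\succeq0$,
\begin{equation}\label{dual}
A\in\cK_{r,k}\iff\tr(SA)\le\omega_k(S)\ \text{ for all }S\succeq0.
\end{equation}

\begin{lem}\label{apriori}
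Let $M$ be a medium of dimension at most $k$, and let $p_t^M$ be defined as $p_t$ was. If $f:M\to\bR^r$ has $1$-Lipschitz components, $S\succeq0$, and $\zeta\ge0$ is bounded and Borel, then
\begin{gather}
\int|\sD f|^4\ud p^M_t\le C_rt^2,\label{four}\\
\frac1{2t}\int\zeta(x)\la S\,\sD f,\sD f\ra\ud p^M_t\le\omega_k(S)\int\zeta\ud m_M+C_r|S|\Big(\int|\sD\zeta|^2\ud p^M_t\Big)^{1/2}.\label{two}
\end{gather}
The constant $C_r$ depends only on $r$.
\end{lem}

\begin{proof}
Let $(Z_s)$ be the stationary diffusion of $\cE_M$. The Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} gives
\[
f(Z_t)-f(Z_0)=\tfrac12(N_t-\widehat N_t).
\]
Here $N$ is a continuous martingale with $N_0=0$ and $\mathrm d\la N_i,N_{i'}\ra_s=2\nabla f_i\cdot\nabla f_{i'}(Z_s)\ud s$, and $\widehat N_t$ is the same functional of the reversed path $s\mapsto Z_{t-s}$. The Burkholder inequality gives $\bE|N_t|^4=\bE|\widehat N_t|^4\le C_rt^2$, and \eqref{four} follows.

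Put $q(v)=\la Sv,v\ra$. The gradients $\nabla f_i$ lie in the unit ball of a space of dimension at most $k$. Hence $\bE[q(N_t)\mid Z_0]\le2t\omega_k(S)$ and $\bE[q(\widehat N_t)\mid Z_t]\le2t\omega_k(S)$. By convexity,
\[
\zeta(Z_0)\,q\big(f(Z_t)-f(Z_0)\big)\le\tfrac12\zeta(Z_0)q(N_t)+\tfrac12\zeta(Z_t)q(\widehat N_t)+\tfrac12|\zeta(Z_t)-\zeta(Z_0)|\,q(\widehat N_t).
\]
Taking expectations, with the Cauchy--Schwarz inequality for the last term, yields \eqref{two}.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
Let $f_1,\dots,f_r$ be $1$-Lipschitz on $X$. The functions
\[
f^j_i(x)=\inf_{x'\in M_j}\{f_i(\phi_j(x'))+d_j(x,x')\}
\]
are $1$-Lipschitz on $M_j$, and $f_i^j-f_i\circ\phi_j\to0$ uniformly by \eqref{J1}. By \eqref{J2}, $(\phi_j\times\phi_j)_\#p^{M_j}_t$ converges weakly to $p_t$. Apply Lemma \ref{apriori} to $f^j$ and $\zeta\circ\phi_j$, with $0\le\zeta\in C(X)$, and let $j\to\infty$ with $t$ fixed. We obtain \eqref{four} and \eqref{two} on $X$. Both sides of \eqref{two} are continuous in $\zeta\in L^2(m)$, so it holds for all nonnegative $\zeta\in L^2(m)$. Its last term tends to zero as $t\to0$, by strong continuity of $P_t$.

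Take first $r=1$. The choice $\zeta=1$ shows that $f\in D(\cE)$, and \eqref{four} shows that \eqref{chain} vanishes. For $0\le\zeta\in\bA$, the linear functional \eqref{cdc} lies between $0$ and $\int\zeta\ud m$. Since $\bA$ is a dense sublattice of $L^1(m)$, this functional has a density $\Gamma(f)$ with values in $[0,1]$. Thus $\cE$ is $d$-local. For general $r$, \eqref{two} now gives $\tr(S\,\Gamma(f))\le\omega_k(S)$ almost everywhere. Using a countable dense set of matrices $S$ and \eqref{dual}, we obtain \eqref{cond}.
\end{proof}

\section{Construction of the approximating media}\label{sec4}

In this section we assume (iii) and prove (ii) and (iv), up to a smoothing step that is carried out in Appendix \ref{app}.

\subsection{Reduction to finitely many minimum problems}
For $\lambda>0$ and bounded $\zeta$, define
\[
\cJ(\lambda,\zeta)=\min_u\Big\{\lambda\int|u-\zeta|^2\ud m+\cE(u)\Big\},
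\]
and define $\cJ_M$ in the same way on any other space $M$. The minimizer is bounded by $\|\zeta\|_\infty$. Put $R=\max\{1,\operatorname{diam}X\}$. Let $(f_i)$ be a uniformly dense sequence in the set of $1$-Lipschitz functions bounded by $R$, and let $(\lambda_q)$ enumerate the positive rationals. Given $\eps\in(0,1)$, for all large $r$ the map $f=(f_1,\dots,f_r)$ satisfies
\begin{equation}\label{kur}
d(x,x')-\eps\le|f(x)-f(x')|_\infty\le d(x,x').
\end{equation}
Fix such an $r\ge2$. If $k=\infty$, replace $k$ by $r$; this does not change \eqref{cond} for $f$.

\begin{prop}\label{complex}
There are a compact connected space $H$, glued from finitely many Euclidean $k$-dimensional boxes, and a Borel map $\Phi:H\to X$ with the following properties. If $d_H$ is the length distance and $m_H$ the normalized volume, then for all $x,x'\in H$ and $i,q\le r$,
\begin{gather}
|d_H(x,x')-d(\Phi(x),\Phi(x'))|\le8\eps,\label{P1}\\
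\Big|\int f_i\circ\Phi\ud m_H-\int f_i\ud m\Big|<\eps,\qquad
|\cJ_H(\lambda_q,f_i\circ\Phi)-\cJ(\lambda_q,f_i)|<\eps.\label{P2}
\end{gather}
For $k=1$, $H$ is a network. For $k\ge2$, it is a flat manifold with Lipschitz boundary, and each of its points is within $\eps/2$ of the boundary.
\end{prop}

\begin{proof}[Proof of (ii) and (iv), given Proposition \ref{complex}]
For $k\ge2$, Appendix \ref{app} replaces $H$ by a medium of the kind required in (ii) or (iv). It keeps \eqref{P2}, and keeps \eqref{P1} up to an absolute factor. Take $\eps=1/j$ and $r=r_j\to\infty$. We obtain media $M_j$ and maps $\phi_j$ that satisfy \eqref{J1}. Since the multiples of the $f_i$ are dense in $C(X)$, \eqref{P2} gives $(\phi_j)_\#m_j\rightharpoonup m$.

Fix $i$. Let $\mu_j$ and $\mu$ be the spectral measures of $f_i\circ\phi_j$ and $f_i$ for the respective nonnegative generators. Their total masses converge. Moreover,
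\[
\cJ(\lambda,f_i)=\int_{[0,\infty)}\frac{\lambda\sigma}{\lambda+\sigma}\ud\mu(\sigma),
\]
and likewise on $M_j$. The constants and the functions $\lambda_q\sigma/(\lambda_q+\sigma)$ span a dense subspace of $C([0,\infty])$. So \eqref{P2} implies $\int e^{-t\sigma}\ud\mu_j\to\int e^{-t\sigma}\ud\mu$, which is \eqref{J2} for $\psi=\zeta=f_i$. Density and polarization give \eqref{J2} in general. In case (iv), the appendix provides maps $\phi_j$ that converge uniformly to the identity, and we may replace them by the identity.
\end{proof}

The rest of the section proves Proposition \ref{complex}.

\subsection{A finite-dimensional representation of the energy}
Let $g_{iq}\in\bA$ be a Borel minimizer for $\cJ(\lambda_q,f_i)$ with $|g_{iq}|\le R$. Set
\[
F=\big(f,(g_{iq})_{i,q\le r}\big):X\to[-R,R]^K,\qquad K=r+r^2,\qquad\nu=F_\#m.
\]
For $y\in\bR^K$, let $y^f\in\bR^r$ be its first $r$ coordinates. For a $K\times K$ matrix $A$, let $A^{ff}$ be its upper left $r\times r$ block.

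\begin{lem}\label{alpha}
There is a finite measure $\alpha$ with values in the positive semidefinite $K\times K$ matrices, supported in $f(X)\times[-R,R]^{r^2}$, such that
\begin{enumerate}[(a)]
\item $\cE(\varphi\circ F)\le\int\la\mathrm d\alpha\,\nabla\varphi,\nabla\varphi\ra$ for all $\varphi\in C^1(\bR^K)$;
\item $\alpha_{ii}(\bR^K)=\cE(F_i)$ for all $i\le K$;
\item $\alpha^{ff}(Q)\in\nu(Q)\,\cK_{r,k}$ for all Borel sets $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\alpha_t$ by
\[
\int\psi\ud\alpha_t=\frac1{2t}\int\Big(\int_0^1\psi(F(x)+\sigma\sD F)\ud\sigma\Big)\,\sD F\otimes\sD F\ud p_t.
\]
These measures are supported in $[-R,R]^K$ and are bounded by \eqref{Elim}. Let $\alpha$ be a weak limit along a sequence $t\to0$. Then (b) follows from \eqref{Elim}, and (a) from
\[
|\sD(\varphi\circ F)|^2\le\int_0^1\big(\sD F\cdot\nabla\varphi(F(x)+\sigma\sD F)\big)^2\ud\sigma .
\]
By $d$-locality, $t^{-1}\int|\sD f|^4\ud p_t\to0$. Hence $t^{-1}p_t(|\sD f|>\theta)\to0$ for each $\theta>0$, which gives the assertion about the support.

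Now let $\psi\in C^1$. In the block $\alpha_t^{ff}$, replacing $\psi(F(x)+\sigma\sD F)$ by $\psi(F(x))$ causes an error of at most
\[
\frac Ct\int|\sD f|^2|\sD F|\ud p_t\le C\Big(\frac1t\int|\sD f|^4\ud p_t\Big)^{1/2}\Big(\frac1t\int|\sD F|^2\ud p_t\Big)^{1/2}\longrightarrow0.
\]
Since $\psi\circ F\in\bA$, \eqref{cdc} gives $\alpha^{ff}=F_\#(\Gamma(f)m)$. Then (c) follows from \eqref{cond} and convexity.
\end{proof}

Choose a small $\delta\le\eps^2/(20R)$ with $1/\delta\in\bN$. From now on, the constants in $O(\delta)$ depend only on $r$, $R$ and $\lambda_1,\dots,\lambda_r$. Let $D=[-\delta,\delta)^K$. Fix a smooth probability density $\eta$, compactly supported in the interior of $D$, with $\eta\le(1+\delta)/|D|$. For measurable $c:\bR^K\to[-R,R]$, put
\[
\varphi_c(y)=\int c(y+z)\eta(z)\ud z.
\]
The functions $\varphi_c$ are bounded in $C^2$, uniformly in $c$.

\begin{lem}\label{types}
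There are finitely many triples $(w_\beta,y_\beta,b_\beta)$, called \emph{types}, with $w_\beta>0$ rational, $y_\beta\in f(X)\times[-R,R]^{r^2}$ and $b_\beta\in\bR^{K\times k}$, such that the following hold.
\begin{enumerate}[(T1)]
\item The rows of $b_\beta$ satisfy $|b_{\beta,i}|\le1$ for $i\le r$, and $\sum_\beta w_\beta|b_{\beta,i}|^2\le\cE(F_i)+\delta$ for $i>r$.
\item Each point of $f(X)$ is within $\delta/2$ of some $y_\beta^f$ in the norm $|\cdot|_\infty$. For bounded Lipschitz $\psi$,
\[
\sum_\beta w_\beta\psi(y_\beta)=\int\psi\ud\nu+O(\delta)\big(\|\psi\|_\infty+\Lip\psi\big).
\]
\item For every $\varphi=\varphi_c$ and $i\le r$,
\[
\cE(\varphi\circ F)\le\sum_\beta w_\beta|b_\beta^T\nabla\varphi(y_\beta)|^2+\delta,\qquad
\int|\varphi\circ F-f_i|^2\ud m\le\sum_\beta w_\beta|\varphi(y_\beta)-y_{\beta,i}|^2+\delta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Partition $\bR^K$ into half-open cubes of side $\kappa\le\delta/2$, and keep those cubes $Q$ that are charged by $\nu$ or $\alpha$. In each of them pick $y_Q\in f(X)\times[-R,R]^{r^2}$. By Lemma \ref{alpha}(a) and the uniform $C^2$ bound, if $\kappa$ is small then for every $\varphi=\varphi_c$,
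\[
\cE(\varphi\circ F)\le\sum_Q\la\alpha(Q)\nabla\varphi(y_Q),\nabla\varphi(y_Q)\ra+\delta,\qquad
\int|\varphi\circ F-f_i|^2\ud m\le\sum_Q\nu(Q)|\varphi(y_Q)-y_{Q,i}|^2+\delta.
\]
Choose $\nu_Q>\nu(Q)$ with $\sum_Q\nu_Q<1+\delta$, and put $A=\alpha(Q)/\nu_Q$. By Lemma \ref{alpha}(c), $A^{ff}\in\cK_{r,k}$. So there are random vectors $e_1,\dots,e_r$ in the unit ball of $\bR^k$, on a finite probability space $\Omega$, whose Gram matrix in $L^2(\Omega;\bR^k)$ dominates $A^{ff}$.

Replace the block $A^{ff}$ of $A$ by this Gram matrix. The result is a matrix $A'\succeq A\succeq0$. After enlarging $\Omega$ so that $L^2(\Omega;\bR^k)$ has dimension at least $K$, we can complete $e_1,\dots,e_r$ to a family $e_1,\dots,e_K$ with Gram matrix $A'$. Each atom $\omega\in\Omega$ defines a type, with weight $\nu_Q\mathbb P(\omega)$, point $y_Q$ and rows $e_i(\omega)$.

Summed over the types that come from $Q$, the weights give $\nu_Q$ and the matrices $w_\beta b_\beta b_\beta^T$ give $\nu_QA'\succeq\alpha(Q)$. The diagonal entries of $\nu_QA'$ with $i>r$ equal those of $\alpha(Q)$. Together with Lemma \ref{alpha}(b) and the full support of $m$, this proves (T1)--(T3). Finally, increase the weights slightly to make them rational.
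\end{proof}

\subsection{The space $H$}
Let $\ell$ be small, with $1/\ell$ a multiple of $1/\delta$, and set
\[
h=\ell^2,\qquad\tau=\ell^{3/2}.
\]
Write $\lfloor y\rfloor\in h\bZ^K$ for coordinatewise rounding down. Each set $Z_\beta=h\bZ^K\cap(y_\beta+D)$ has $|D|/h^K$ points. Let $N$ be a large integer such that all $Nw_\beta$ are integers. Below, $C$ denotes constants independent of $\ell$ and $N$, and $o(1)$ refers to $\ell\to0$ with $\delta$ and the types fixed. We build $H$ and a Lipschitz map $I:H\to\bR^K$ from three kinds of boxes.

\smallskip\noindent\emph{Cubes.}
For each type $\beta$ and each $z\in Z_\beta$, take $Nw_\beta$ copies of $[0,\ell]^k$, and put $I(t)=z+b_\beta t$ on them. Their total volume is $V\sum_\beta w_\beta$, where
\[
V=N\ell^k|D|/h^K.
\]
Divide each face into $(k-1)$-dimensional cubes of side $h$, called \emph{ports}. For $k=1$, a port is an endpoint and has measure one. A port $a$ with center $t$ receives the \emph{label}
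\[
y_a=z+\lfloor b_\beta t\rfloor .
\]
The set of labels does not depend on $N$.

\smallskip\noindent\emph{Bridges.}
For each pair of distinct labels $y,y'$ with $|y^f-y'^f|_\infty\le2\eps$, take one box $[0,h]^{k-1}\times[0,L]$ with $L=|y^f-y'^f|_\infty+\delta$. Its two ends are ports with labels $y$ and $y'$. On it, $I$ interpolates linearly from $y$ to $y'$ in the last variable. Cubes and bridges are called \emph{pieces}. On every port $a$ we have $|I-y_a|\le Ch$.

\smallskip\noindent\emph{Tubes.}
If $k=1$, add a vertex for each label $y$ and put $I=y$ there. Join it to each port with label $y$ by an edge of length $\tau$, on which $I$ is affine.

If $k\ge2$, let $n_y$ be the number of ports with label $y$. Divide each such port $a$ into $\lceil n_y^{1/(k-1)}\rceil^{k-1}$ equal subcubes. Assign a different subcube to each other port $a'$ with label $y$, and let $S_{aa'}$ be the concentric closed cube of half its side. Then
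\begin{equation}\label{S}
4^{1-k}h^{k-1}/n_y\le|S_{aa'}|\le h^{k-1}/n_y.
\end{equation}
Join $S_{aa'}$ to $S_{a'a}$ by a box of length $\tau$, attached by isometries at both ends. Extend $I$ linearly along the length of the tube.

\smallskip
The tubes have total volume at most $\tau$ times the total measure of the ports. The number of bridges is independent of $N$. Thus, for $N$ large depending on $\ell$,
\begin{equation}\label{volume}
\vol(\text{tubes and bridges})=o(1)V,\qquad\vol(H)=\big(1+O(\delta)+o(1)\big)V.
\end{equation}
Along a tube, the derivative of $I$ is at most $Ch/\tau=C\ell^{1/2}$. Across the tube, it is a convex combination of the tangential derivatives on the two ports. With (T1), this gives
\begin{equation}\label{lip}
|\nabla I|\le C,\qquad|\nabla I_i|\le1+o(1)\quad(i\le r)\qquad\text{a.e. on }H.
\end{equation}
For $k\ge2$, $H$ is locally isometric to a subset of $\bR^k$ which is either convex or the union of a half-space and a perpendicular box. So its boundary is locally a Lipschitz graph. Every point is within $k\ell$ of the boundary.

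\subsection{Distances}
Let $\ell$ be small. By (T2), for each label $y$ there is $x_y\in X$ with $|f(x_y)-y^f|_\infty\le2\delta$, and conversely each point of $f(X)$ is within $2\delta$ of some $y^f$. On a tube with label $y$, put $\Phi=x_y$. On a piece, put $\Phi=x_y$ for the label $y$ of one of its ports. Interfaces are assigned to the pieces. Then
\begin{equation}\label{PhiI}
|f\circ\Phi-I^f|_\infty\le3\delta\ \text{ on cubes and tubes},\qquad|f\circ\Phi-I^f|_\infty\le3\eps\ \text{ on }H.
\end{equation}
By \eqref{lip}, \eqref{PhiI} and \eqref{kur},
\[
d_H(x,x')\ge|I^f(x)-I^f(x')|_\infty-o(1)\ge d(\Phi(x),\Phi(x'))-8\eps.
\]

For the opposite bound, note that the ports with a given label form a set of diameter at most $C\tau$. Given two labels $y,y'$, divide a geodesic from $x_y$ to $x_{y'}$ into at most $R/\eps+1$ arcs of length at most $\eps$. For each division point $x$, choose a label whose first $r$ coordinates are within $2\delta$ of $f(x)$, using $y$ and $y'$ at the ends. Consecutive labels either coincide or are joined by a bridge, which is longer than the corresponding arc by at most $5\delta$. So the ports with labels $y$ and $y'$ are within distance
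\[
d(x_y,x_{y'})+(R/\eps+1)(5\delta+C\tau)+C\tau\le d(x_y,x_{y'})+\eps
\]
of each other. Each point of $H$ is within $3\eps$ of a port whose label defines $\Phi$ at that point. Hence $H$ is connected and \eqref{P1} holds.

\subsection{Energies}
On a cube of type $\beta$ we have $|I-y_\beta|_\infty\le\delta+o(1)$. Therefore (T2), \eqref{volume} and \eqref{PhiI} give
\begin{equation}\label{mass}
\int f_i\circ\Phi\ud m_H=\int f_i\ud m+O(\delta)+o(1).
\end{equation}
Fix $i,q\le r$ and put $\lambda=\lambda_q$.

\begin{proof}[Upper bound]
Let $i'>r$ be the index with $F_{i'}=g_{iq}$, and use $u=I_{i'}$ as a competitor. By (T1), \eqref{volume} and \eqref{lip},
\[
\frac1V\int_H|\nabla u|^2=\sum_\beta w_\beta|b_{\beta,i'}|^2+o(1)\le\cE(g_{iq})+\delta+o(1).
\]
By \eqref{PhiI} and (T2), applied to a truncation of $|y_{i'}-y_i|^2$,
\[
\frac1V\int_H|u-f_i\circ\Phi|^2=\int|g_{iq}-f_i|^2\ud m+O(\delta)+o(1).
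\]
Thus $\cJ_H(\lambda,f_i\circ\Phi)\le\cJ(\lambda,f_i)+O(\delta)+o(1)$.
\end{proof}

\begin{proof}[Lower bound]
Let $u$ be the minimizer on $H$ and $E=V^{-1}\int_H|\nabla u|^2$. Then $|u|\le R$, and comparison with the zero function gives $E\le2\lambda R^2$.

\emph{Step 1: on each port, $u$ is nearly a function of the label.}
For a label $y$, let $c(y)$ be the mean of $u$ over all ports with that label if $k\ge2$, and the value at the added vertex if $k=1$. We claim that
\begin{equation}\label{hub}
\sum_a\int_a|u-c(y_a)|^2\le C\tau\int_H|\nabla u|^2.
\end{equation}
For $k=1$ this is the Cauchy--Schwarz inequality on the tubes. For $k\ge2$, let $u_a$ be the mean of $u$ on $a$. The trace and Poincar\'e inequalities on the $k$-cubes of side $h$ adjacent to the ports give
\[
\sum_a\int_a|u-u_a|^2\le Ch\int_H|\nabla u|^2.
\]
If $T_{aa'}$ is the tube between $a$ and $a'$, then
\[
|S_{aa'}|\,|u_a-u_{a'}|^2\le3\int_{S_{aa'}}|u-u_a|^2+3\int_{S_{a'a}}|u-u_{a'}|^2+3\tau\int_{T_{aa'}}|\nabla u|^2.
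\]
Among the ports with label $y$, we have $\sum_{\{a,a'\}}|u_a-u_{a'}|^2=n_y\sum_a|u_a-c(y)|^2$. Summing over the tubes and using \eqref{S} and $h\le\tau$, we obtain \eqref{hub}.

\emph{Step 2: averaging over translations.}
Put $c=0$ at lattice points that are not labels. Extend $c$ to $\bR^K$ by $c(y)=c(\lfloor y\rfloor)$, and let $\varphi=\varphi_c$. For small $h$, $\lfloor y_\beta+\supp\eta\rfloor\subset Z_\beta$. By Jensen's inequality and the bound on $\eta$, every function $\Psi$ on the lattice satisfies
\begin{equation}\label{jensen}
\Big|\int\Psi(\lfloor y_\beta+z\rfloor)\eta(z)\ud z\Big|^2\le(1+\delta)\avg_{z\in Z_\beta}\Psi(z)^2.
\end{equation}

Let $\mathbf e_1,\dots,\mathbf e_k$ be the basis of $\bR^k$. Consider a cube with data $(\beta,z)$, a direction $p\le k$, and a port $a$ with center $t$ on the face $\{t_p=0\}$. This port and the opposite one have labels $z+v$ and $z+v'$, where
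\[
v=\lfloor b_\beta t\rfloor,\qquad v'=\lfloor b_\beta(t+\ell\mathbf e_p)\rfloor
\]
do not depend on $z$. On the column between the two ports,
\[
\int_a|u(x+\ell\mathbf e_p)-u(x)|^2\le\ell\int_{\text{column}}|\partial_pu|^2 .
\]
Sum over all columns and divide by $\ell V$. By \eqref{hub} and Minkowski's inequality,
\[
\sum_\beta w_\beta\sum_{p\le k}\ \avg_t\ \avg_{z\in Z_\beta}\frac{|c(z+v')-c(z+v)|^2}{\ell^2}\le\big(1+C\sqrt{\tau/\ell}\big)^2E=E+o(1),
\]
where $t$ runs over the centers of the ports on $\{t_p=0\}$. Apply \eqref{jensen} to $\Psi=c(\cdot+v')-c(\cdot+v)$. Since $v,v'$ are lattice vectors, the integral on its left side equals $\varphi(y_\beta+v')-\varphi(y_\beta+v)$. As $|v|,|v'|\le C\ell$ and $|v'-v-\ell b_\beta\mathbf e_p|\le C\ell^2$, the uniform $C^2$ bound gives
\[
\ell^{-1}\big(\varphi(y_\beta+v')-\varphi(y_\beta+v)\big)=b_\beta\mathbf e_p\cdot\nabla\varphi(y_\beta)+o(1).
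\]
Together with (T3), this proves
\begin{equation}\label{low1}
\cE(\varphi\circ F)\le\sum_\beta w_\beta|b_\beta^T\nabla\varphi(y_\beta)|^2+\delta\le E+O(\delta)+o(1).
\end{equation}

\emph{Step 3: the zero order term.}
On the columns in direction $p=1$,
\[
\int_{\text{column}}|u-c(y_a)|^2\le2\ell\int_a|u-c(y_a)|^2+2\ell^2\int_{\text{column}}|\partial_1u|^2.
\]
By \eqref{hub}, the sum of these terms is $o(1)V$. Also, $f_i\circ\Phi=y_{\beta,i}+O(\delta)$ on cubes of type $\beta$. Applying \eqref{jensen} to $\Psi=c(\cdot+v)-y_{\beta,i}$, and then (T3), we get
\begin{equation}\label{low2}
\begin{aligned}
\frac1V\int_H|u-f_i\circ\Phi|^2&\ge\sum_\beta w_\beta\avg_t\avg_{z\in Z_\beta}|c(z+v)-y_{\beta,i}|^2-O(\delta)-o(1)\\
&\ge\int|\varphi\circ F-f_i|^2\ud m-O(\delta)-o(1).
\end{aligned}
\end{equation}
The function $\varphi\circ F$ is a competitor for $\cJ(\lambda,f_i)$. So \eqref{low1}, \eqref{low2} and \eqref{volume} give
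\[
\cJ(\lambda,f_i)\le\cJ_H(\lambda,f_i\circ\Phi)+O(\delta)+o(1).\qedhere
\]
\end{proof}

Choosing $\delta$ small, then $\ell$ small, and then $N$ large, we obtain \eqref{P2} from \eqref{mass} and the two bounds. This proves Proposition \ref{complex}.

\section{Comparison of the limiting Wasserstein distances}\label{sec5}

\subsection{Media on a torus}
Let $\overline B$ be a continuous Riemannian metric on $\bT^n$, with distance $\overline d$ and Wasserstein distance $\overline W$. Let $m$ have a continuous positive density, and put
\begin{equation}\label{Ebar}
\overline\cE(u)=\int\la\overline B^{-1}\nabla u,\nabla u\ra\ud m,\qquad u\in H^1(\bT^n).
\end{equation}
The flow of $\overline\cE$ is the effective equation of \cite{GY}.

\begin{cor}\label{torus}
Let $d$ be a length distance on $\bT^n$ that induces the usual topology. If $(\bT^n,d,m,\overline\cE)$ is a joint limit of media of any dimensions, then $\WGH\le\overline W$. Conversely, if $\WGH\le\overline W$, then it is an $n$-limit. For $n\ge3$, the media can then be taken to be smooth coefficients in \eqref{FP}.
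\end{cor}

\begin{proof}
The inequality $\WGH\le\overline W$ is equivalent to $d\le\overline d$. For a joint limit, Theorem \ref{main} shows that $f=d(x_0,\cdot)$ belongs to $H^1$ and satisfies $\la\overline B^{-1}\nabla f,\nabla f\ra\le1$. So $f$ is $1$-Lipschitz for $\overline d$, and $d\le\overline d$. Conversely, if $d\le\overline d$, then $\overline\cE$ is $d$-local, and \eqref{cond} holds with $e_i=\overline B^{-1/2}\nabla f_i$.
\end{proof}

For the periodic media of \cite{GY}, the case of equality can be described. Let $B(y)$ and $U(x,y)$ be smooth and periodic. The effective matrix is given by
\begin{equation}\label{cell}
\la\overline B(x)^{-1}p,p\ra=\min_{w\in H^1(\bT^n)}\frac{\int\la B^{-1}(p+\nabla w),p+\nabla w\ra e^{-U(x,y)}\ud y}{\int e^{-U(x,y)}\ud y}.
\end{equation}
The limit distance is induced by the stable norm $\|v\|=\lim_{s\to\infty}d_B(0,sv)/s$ \cite{Bur}, where $d_B$ is the distance on $\bR^n$. The next statement settles the expectation in \cite[Section 5.2]{GY}. It is a weighted version of the theorem of Vernicos \cite{Ver}, and we include the short proof.

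\begin{prop}
For these media, $\WGH\le\overline W$. The two distances coincide if and only if $B$ is flat and $e^{-U(x,y)}=c(x)\sqrt{\det B(y)}$ for some function $c$.
\end{prop}

\begin{proof}
By subadditivity, $d_B(0,z)\ge\|z\|$ for $z\in\bZ^n$. Hence
\[
w(y)=\inf_{z\in\bZ^n}\{p\cdot z+\|p\|_*d_B(z,y)\}-p\cdot y
\]
is finite and periodic, and $\la B^{-1}(p+\nabla w),p+\nabla w\ra\le\|p\|_*^2$ almost everywhere. Inserting $w$ in \eqref{cell} and dualizing gives $\|v\|^2\le\la\overline B(x)v,v\ra$, which is the inequality.

If $\WGH=\overline W$, these norms agree for all $x$. Fix $x$. Then $w$ is the minimizer $w_p$ in \eqref{cell}, which is smooth and linear in $p$ up to constants, and $\la B^{-1}(p+\nabla w_p),p+\nabla w_p\ra=\la\overline B^{-1}p,p\ra$ everywhere. By polarization, $\Psi(y)=y+(w_{\mathbf e_i}(y))_i$ is a local isometry from $B$ to the constant metric $\overline B$. So $B$ is flat. The components of $\Psi$ are harmonic both for the Laplace--Beltrami operator and for the weighted operator in \eqref{cell}. Subtracting the two equations shows that $e^{-U}/\sqrt{\det B}$ is constant in $y$.

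Conversely, a flat $B$ is the pullback of a constant metric under a map $y\mapsto y+w(y)$ with $w$ periodic. If the weight is proportional to the volume, both effective norms equal that constant metric.
\end{proof}

\subsection{Networks and other media of lower dimension}
Let $G_k$ be a standard Gaussian vector in $\bR^k$, and put
\[
\gamma_k=\frac{(\bE|G_k|)^2}{k},\qquad\gamma_\infty=1.
\]
Thus $\gamma_1=2/\pi$, $\gamma_2=\pi/4$, $\gamma_3=8/(3\pi)$, $\gamma_k\le1$ and $\gamma_k\to1$. These are the constants of the positive semidefinite Grothendieck inequality with rank constraint \cite{BOV}.

\begin{thm}\label{groth}
Let $1\le k<n\le\infty$. Then $\gamma_k<\gamma_n$, and the following hold.
\begin{enumerate}[(a)]
\item If $(X,d,m,\cE)$ is an $n$-limit, then $(X,d,m,\frac{\gamma_k}{\gamma_n}\cE)$ is a $k$-limit.
\item Let $n<\infty$, let $M$ be a medium of dimension $n$, and let $c>0$. Then $(M,d_M,m_M,c\,\cE_M)$ is a $k$-limit if and only if $c\le\gamma_k/\gamma_n$.
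\item Let $n<\infty$, let $d$ be the distance on $\bT^n$ induced by a norm $\|\cdot\|$, and let $\overline B$ be constant in \eqref{Ebar}. Then $(\bT^n,d,m,\overline\cE)$ is a $k$-limit if and only if there is a random matrix $L\in\bR^{k\times n}$ with
\begin{equation}\label{L}
\|v\|\le\bE|Lv|\quad\text{and}\quad\bE|Lv|^2\le\la\overline Bv,v\ra\qquad\text{for all }v\in\bR^n.
\end{equation}
In that case $\sup\overline W/\WGH\ge\sqrt{\gamma_n/\gamma_k}$, where the supremum is over pairs of distinct measures.
\end{enumerate}
\end{thm}

By (b), the factor in (a) is optimal, also for $n=\infty$. The proof rests on a finite-dimensional lemma.

\begin{lem}\label{linalg}
Let $\|\cdot\|$ be a norm on $\bR^n$ and $\overline B$ a positive definite matrix. Let $\mathcal P$ be a set of covectors with $\sup_{p\in\mathcal P}|p\cdot v|=\|v\|$ for all $v$. Then $(\la\overline B^{-1}p_i,p_{i'}\ra)\in\cK_{r,k}$ for all finite families in $\mathcal P$ if and only if \eqref{L} holds for some $L$.
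\end{lem}

\begin{proof}
Suppose \eqref{L} holds on a probability space $\Omega$. The functional $Lv\mapsto p_i\cdot v$ has norm at most one on a subspace of $L^1(\Omega;\bR^k)$. By the Hahn--Banach theorem, there is $e_i$ with $|e_i|\le1$ and $\bE[e_i\cdot Lv]=p_i\cdot v$. For $p=\sum\xi_ip_i$ and $e=\sum\xi_ie_i$, we get $(p\cdot v)^2\le\bE|e|^2\,\la\overline Bv,v\ra$ for all $v$. This says that $\la\overline B^{-1}p,p\ra\le\bE|e|^2$, as required.

Conversely, take a dense sequence $(p_i)$ in $\mathcal P$. For each $r$, the hypothesis provides vectors $e_i$ such that $e_i\mapsto p_i$, $i\le r$, defines a contraction from a subspace of $L^2(\Omega;\bR^k)$ to $(\bR^n,\overline B^{-1})$. Its adjoint is a random matrix $L_r$ with $\bE|L_rv|^2\le\la\overline Bv,v\ra$ and $\bE[e_i\cdot L_rv]=p_i\cdot v$. Hence $\bE|L_rv|\ge\max_{i\le r}|p_i\cdot v|$. The second moments are bounded, so a subsequence converges in law, with convergence of first moments. The limit satisfies \eqref{L}.
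\end{proof}

\begin{proof}[Proof of Theorem \ref{groth}]
(a) Let $n<\infty$, and let $\Pi$ consist of the first $k$ rows of a Haar distributed orthogonal $n\times n$ matrix. For $|v|=1$,
\[
\bE|\Pi v|^2=\frac kn,\qquad\bE|\Pi v|=\mu:=\frac{\bE|G_k|}{\bE|G_n|}.
\]
Since $|\Pi v|$ is not constant, $\mu^2<k/n$, that is, $\gamma_k<\gamma_n$. The matrix $L=\Pi/\mu$ satisfies \eqref{L} for the Euclidean norm and $\overline B=(\gamma_n/\gamma_k)\mathrm{Id}$. By Lemma \ref{linalg} and convexity, $\frac{\gamma_k}{\gamma_n}\cK_{r,n}\subset\cK_{r,k}$. The case $n=\infty$ follows by taking a finite $n>\max\{r,k\}$. Now apply Theorem \ref{main}.

(c) The gradients of $1$-Lipschitz functions lie in the dual unit ball, and every point of that ball is the gradient of a $1$-Lipschitz function near any given point. So the criterion follows from Theorem \ref{main} and Lemma \ref{linalg}.

For the last assertion, change variables so that $\overline B=\mathrm{Id}$, and let $\theta=\min_{|v|=1}\|v\|$. For a fixed $L$, the mean of $|LG_n|$ is a concave symmetric function of the $k$ eigenvalues of $LL^T$. It is therefore at most $(\tr L^TL/k)^{1/2}\,\bE|G_k|$. Taking $G_n$ independent of $L$ in \eqref{L}, we obtain
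\[
\theta\,\bE|G_n|\le\bE|LG_n|\le\sqrt{n/k}\;\bE|G_k|.
\]
Thus $\theta^2\le\gamma_k/\gamma_n$. Dirac masses at nearby points give the bound on $\overline W/\WGH$.

(b) Sufficiency follows from (a), since condition (iii) is preserved when $\cE$ is multiplied by a number in $(0,1]$. For necessity, use the functions $d_M(\cdot,x_i)$ for a dense sequence $(x_i)$. At almost every point, their gradients are dense in the unit sphere and \eqref{cond} holds for all finite subfamilies. Lemma \ref{linalg} gives \eqref{L} for the Euclidean norm and $\overline B=c^{-1}\mathrm{Id}$. The estimate in (c) then gives $c\le\gamma_k/\gamma_n$.
\end{proof}

\subsection{Limits without discrepancy}
Suppose that $(X,d,m)$ is infinitesimally Hilbertian, which means that the Cheeger energy $\cE(u)=\int|Du|^2\ud m$ is a quadratic form. This class includes the compact RCD spaces. We use two known facts. First, $\cE$ is a strongly local Dirichlet form with carr\'e du champ $|Du|^2$, and $|Df|\le\Lip f$ \cite{AGS14}. Second, for each $u\in D(\cE)$ there are Lipschitz functions $f^j\to u$ in $L^2$ whose asymptotic Lipschitz constants $\operatorname{lip}_af^j$ converge to $|Du|$ in $L^2$ \cite{AGS13}. Since $D(\cE)$ is a Hilbert space, $f^j\to u$ in $D(\cE)$.

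The \emph{rank} of $X$ is the least essential upper bound for the ranks of the matrices $\Gamma(u)(x)$, over all finite families $u$ in $D(\cE)$. It is the maximal dimension of the tangent module.

\begin{thm}\label{hilbert}
A compact infinitesimally Hilbertian length space, with a measure of full support and its Cheeger energy, is a $k$-limit if and only if its rank is at most $k$.
\end{thm}

\begin{proof}
The form is $d$-local. If the rank is at most $k$, then \eqref{cond} holds because $\Gamma(f)(x)$ is a Gram matrix in $\bR^k$ with diagonal entries at most one.

Conversely, assume \eqref{cond} with $k<\infty$. Call a pair $(A,\Lambda)$ admissible if $A\preceq(\bE[e_i\cdot e_{i'}])$ for some random $e_i\in\bR^k$ with $|e_i|\le\Lambda_i$. The set of admissible pairs is closed. Let $f_1,\dots,f_r$ be Lipschitz and let $O$ be an open ball. Extending $f_i|_O$ with the same Lipschitz constant and using locality, we see that $(\Gamma(f),(\Lip f_i|_O)_i)$ is admissible almost everywhere in $O$. Shrinking the balls within a countable base shows that $(\Gamma(f),(\operatorname{lip}_af_i)_i)$ is admissible almost everywhere. By the approximation recalled above, $(\Gamma(u),(|Du_i|)_i)$ is admissible almost everywhere for every finite family $u$ in $D(\cE)$.

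At such a point, $(\bE[e_i\cdot e_{i'}])-\Gamma(u)$ is positive semidefinite with nonpositive diagonal. So it vanishes, and $|e_i|=|Du_i|$ almost surely. Apply this to the family consisting of the $u_i$ and the sums $u_i+u_{i'}$, with associated vectors $e_i$ and $e_{ii'}$. Equality of the Gram matrices gives $\bE|e_{ii'}-e_i-e_{i'}|^2=0$. Hence, almost surely,
\[
2e_i\cdot e_{i'}=|D(u_i+u_{i'})|^2-|Du_i|^2-|Du_{i'}|^2=2\Gamma(u_i,u_{i'}).
\]
Thus $\Gamma(u)$ is a Gram matrix of vectors in $\bR^k$.
\end{proof}

Under lower Ricci bounds, the dimension is known to be lower semicontinuous \cite{Kit}, \cite[Section 6.2]{Gig}. Theorem \ref{hilbert} shows that, for sequences of media, convergence of the heat flows can replace the curvature bound, and that no other restriction remains.

\section{Conclusion}
The limit distance and the limit flow of a sequence of media are related only through the chain rule and the inequalities \eqref{cond}. When the media have at least the rank of the limit, these reduce to the comparison proposed in \cite{GY}. Otherwise they force a gap, measured by the Grothendieck constants. Two questions are left open here. One is the analogue of Theorem \ref{main}(iv) on a fixed surface, where the tubes of our construction cannot cross. The other is whether the eigenvalues can also be made to converge when $\cE$ has compact resolvent.

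\appendix
\section{From the space $H$ to smooth media}\label{app}

Let $k\ge2$, and let $H$, $I$ and $\Phi$ be as in Section \ref{sec4}. We use the following standard stability property of $\cJ$. Let $Y$ be a compact flat manifold with Lipschitz boundary and normalized volume. Suppose that spaces $Y_\sigma$ contain $\iota\in\{1,2\}$ disjoint copies of open sets that exhaust the interior of $Y$ as $\sigma\to0$. Suppose that on these copies the metrics converge locally uniformly to that of $Y$, and the densities of the probability measures converge locally uniformly to $1/\iota$ times that of $Y$. Suppose also that Lipschitz functions on $Y$ extend from these copies to $Y_\sigma$, with values and gradients bounded uniformly in $\sigma$. Then
\begin{equation}\label{stab}
\cJ_{Y_\sigma}(\lambda,\zeta_\sigma)\longrightarrow\cJ_Y(\lambda,\zeta)
\end{equation}
for uniformly bounded $\zeta_\sigma$ that equal $\zeta$ on the copies. The lower bound follows from weak compactness of the minimizers in $H^1_{\rm loc}$. The upper bound follows by using Lipschitz competitors, which are dense in $H^1(Y)$, because the mass outside large compact subsets of the copies is small. For the same reason, the integrals of $\zeta_\sigma$ converge. So the strict inequalities \eqref{P2} persist in each step below.

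\subsection{Smoothing the boundary}
Since $\partial H$ is locally a Lipschitz graph, a partition of unity gives a smooth inward vector field $\xi$ transversal to it. Near the boundary, the flow time from $\partial H$ is a Lipschitz function whose derivative along $\xi$ is one. Mollifying it and taking superlevel sets, we obtain smooth compact domains $H_\sigma$ in the interior of $H$. They are forward invariant under the flow and contain the time-$\sigma$ image of $H$. Flowing paths inward shows that
\[
d_H\le d_{H_\sigma}\le(1+C\sigma)d_H+C\sigma\qquad\text{on }H_\sigma.
\]
By \eqref{stab}, we can fix $H'=H_\sigma$ for which \eqref{P2} holds, and \eqref{P1} holds with $9\eps$. Each point of $H'$ is within $\eps/2$ of $\partial H'$.

\subsection{Closed manifolds}
Let $\chi$ be a smooth function on $H'$, positive inside, with $\chi=0$ and $\mathrm d\chi\ne0$ on the boundary. Then
\[
M_\sigma=\{(x,s)\in H'\times\bR;\ s^2=\sigma^2\chi(x)\}
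\]
is a smooth closed connected $k$-manifold. Give it the induced metric and the normalized volume. The projection $P:M_\sigma\to H'$ is $1$-Lipschitz. Over the interior there are two sheets, whose metrics converge locally uniformly to the flat one. Since $\nabla\sqrt\chi\in L^1$, we have $\vol(M_\sigma)\to2\vol(H')$. Thus \eqref{stab} applies with $\iota=2$.

Identify $M_\sigma$ with $M_1$ by scaling $s$. The distances decrease, as $\sigma\to0$, to the distance of the double of $H'$, and the convergence is uniform by Dini's theorem. The distance of the double differs from $d_{H'}(P\cdot,P\cdot)$ by at most $\eps$. So for small $\sigma$, the pair $(M_\sigma,\Phi\circ P)$ satisfies \eqref{P2}, and \eqref{P1} with $11\eps$. This gives the media in (ii).

\subsection{Coefficients on the torus}
Let $X=\bT^k$ with $k\ge3$. Here $C_0$ and $C_1$ denote absolute constants. Before constructing $H$, choose a smooth $\widehat f$ with $|\widehat f-f|_\infty\le\eps$, a constant metric $B_0$ for which the components of $\widehat f$ are $1$-Lipschitz, and a finite $\eps$-net $\mathcal N$ for $B_0$.

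Orient the pieces and attach the tubes compatibly with the orientations. This is possible because an end of a tube can be reflected, and it does not affect Section \ref{sec4}. Then $H$ is an oriented thickening of a graph, with the pieces as vertices and the tubes as edges. Place the vertices at distinct points of $\bT^k$ within $d$-distance $2\eps$ of their $\Phi$-values. By (T2) and \eqref{kur}, each point of $X$ is within $2\eps$ of the $\Phi$-values of all cubes of some type. So for large $N$ we can place a cube at each point of $\mathcal N$.

Adjacent vertices are within $C_0\eps$ of each other and of the $\Phi$-value of the tube between them. Open $d$-balls are connected open subsets of $\bT^k$, and $k\ge3$. Hence we can draw the edges as disjoint smooth arcs inside such balls. Thickening this graph gives a smooth embedding $H'\subset\bT^k$ with
\[
\mathcal N\subset H',\qquad d(x,\Phi(x))\le C_0\eps\quad\text{on }H'.
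\]
Extend $\Phi$ by the identity outside $H'$.

Take an exterior collar $\partial H'\times[0,1]$ whose lines have $d$-diameter at most $\eps$. Define $\widehat I=I^f$ on $H'$ and $\widehat I=\widehat f$ beyond the collar, and interpolate linearly in the collar variable $s$. Then $\widehat I$ is Lipschitz, $|\widehat I-f|_\infty\le C_0\eps$, and $|\partial_s\widehat I|_\infty\le C_1\eps$ in the collar. Let $\widehat B$ be the flat metric of $H'$ on $H'$, $B_0$ beyond the collar, and
\[
(2C_1\eps)^2\ud s^2+\Lambda\,g_{\partial H'}
\]
on the collar. For large $\Lambda$, \eqref{lip} shows that $|\nabla\widehat I_i|_{\widehat B}\le1+o(1)$ almost everywhere. Every point can be joined to $H'$ by a path of length at most $C_0\eps$: move toward $\mathcal N$ until the collar is reached, and then follow a collar line.

Choose smooth metrics $B_\sigma\ge\widehat B$, bounded uniformly in $\sigma$, that equal $\widehat B$ outside the $\sigma$-neighborhood of the two ends of the collar. The gradient bound for $\widehat I$ and \eqref{kur} give $d_{B_\sigma}\ge d-C_0\eps$. For the opposite bound, use the short paths to $H'$ just described, together with \eqref{P1} inside $H'$. These paths can be chosen to meet the ends of the collar in finitely many points, so their $B_\sigma$-lengths converge to their $\widehat B$-lengths. The distances $d_{B_\sigma}$ are equicontinuous. Therefore $d_{B_\sigma}\le d+C_0\eps$ for small $\sigma$.

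Finally, choose smooth positive probability densities $e^{-U_\sigma}$ that are uniformly bounded, converge uniformly on $H'$ to the density of its normalized flat volume, and tend to zero outside $H'$. By \eqref{stab} with $\iota=1$, the medium $(\bT^k,B_\sigma,e^{-U_\sigma}\ud x)$ and the map $\Phi$ satisfy \eqref{P2} for small $\sigma$. This gives the media in (iv) and completes the proof of Theorem \ref{main}.

\end{document}
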